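# Conjugacy classes of symmetric groups with bounded character values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M(\mu)$ be the largest absolute value of an irreducible character of the symmetric group on the class of cycle type $\mu$. Morotti, proving a conjecture of Olsson, determined the classes with $M(\mu)=1$. We treat arbitrary bounds. Let $e$ be the least number of parts whose deletion from $\mu$ leaves a superincreasing partition. We prove that $2^{c(e-2)}\le M(\mu)\le 64^e(e+1)!$ for an absolute constant $c>0$, and that both bounds are optimal apart from the constants. Thus a family of classes has bounded character values if and only if $e$ is bounded on it. We also show that deciding whether $M(\mu)\le B$ is coNP-complete for every fixed $B\ge2$.

## 1. Introduction

For partitions $\lambda,\mu$ of $n$, let $\chi^\lambda_\mu$ be the value of the irreducible character $\chi^\lambda$ of $\mathfrak S_n$ on the class of cycle type $\mu$. Put
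$$M(\mu)=\max_{\lambda}|\chi^\lambda_\mu|.$$
Call $\mu=(\mu_1\ge\dots\ge\mu_r)$ *superincreasing* if $\mu_i>\mu_{i+1}+\dots+\mu_r$ for all $i$. Olsson's term is "strongly decreasing".

### Previous results

Olsson [Ol] showed that superincreasing partitions have $M(\mu)=1$. He conjectured the following classification.

**Theorem (Morotti [Mo1]).** *We have $M(\mu)=1$ if and only if $\mu$ is obtained from one of*
$$\emptyset,\quad(1,1),\quad(3,2,1,1),\quad(5,3,2,1),$$
$$(a,a-1,1)\ (a\ge2),\qquad(a,a-1,2,1)\ (a\ge4),\qquad(a,a-1,3,1)\ (a\ge5)$$
*by repeatedly adjoining a part larger than the sum of all parts already present.*

Morotti [Mo2] also solved the corresponding problem for alternating groups. For general $\mu$ with $r$ parts, Larsen [La] proved $M(\mu)\le r!$, improving a bound of Larsen and Shalev. He showed that equality holds for suitable partitions with $r$ equal parts. Character-ratio bounds, such as the recent one of Teyssier [Te], are upper bounds involving the degree and shape of $\lambda$. To my knowledge, no characterization of the classes with bounded character values was known beyond the bound $1$.

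### New results

Define the *excess* $e(\mu)$ to be the least number of parts whose deletion makes $\mu$ superincreasing. It can be computed in one greedy pass (Lemma 2.1). The partitions in Morotti's list have excess at most $2$.

**Theorem A.** *There is an absolute constant $c>0$ such that every partition $\mu$, with $e=e(\mu)$, satisfies*
$$2^{c(e-2)}\le M(\mu)\le 64^e\,(e+1)!.$$
*In particular, $M$ is bounded on a family of partitions if and only if the excess is bounded on it. Moreover:*

1. *$M(\mu)\ge2^{e/120}$ whenever $e$ exceeds an absolute constant.*
2. *If every interval $(x/2,x]$ contains at most $K$ parts of $\mu$, counted with multiplicity, then $M(\mu)\le(128K)^e$.*

Neither bound depends on $n$ or on the number of cycles. Both are optimal apart from the constants $c$ and $64$. Larsen's examples with $e+1$ equal parts have excess $e$ and $M=(e+1)!$. The partition $(3^{e-1},3^{e-1},\dots,3,3,1,1)$ has excess $e$ and $M\le2^e$, by (2.1) below.

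The excess cannot be replaced by the number of indices with $\mu_i\le\mu_{i+1}+\dots+\mu_r$. For example, $(2^k,\dots,4,2,1,1)$ has $k+1$ such indices, but its excess is $1$.

Theorem A does not give an exact list of the classes with $M(\mu)\le B$. The next theorem shows that, unless $\mathrm P=\mathrm{NP}$, Morotti's case $B=1$ is the only one with an exact criterion that can be checked in polynomial time.

**Theorem B.** *For every fixed integer $B\ge2$, deciding whether $M(\mu)\le B$ is coNP-complete, where $\mu$ is given as a list of parts in binary. For $B=2$ this remains true for partitions of excess one.*

Theorem A has the following consequences.

**Corollary C.**

1. *There are constants $c',C'>0$ such that the cycle type $\mu$ of a uniformly random element of $\mathfrak S_n$ satisfies $n^{c'}\le M(\mu)\le n^{C'}$ with probability tending to $1$.*
2. *If $1\le B\le n^{o(1)}$, the number of classes of $\mathfrak S_n$ with $M(\mu)\le B$ is $\exp\big((1+o(1))(\log n)^2/(2\log 2)\big)$.*

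For comparison with (1), Larsen's bound for a random permutation is $n^{(1+o(1))\log\log n}$.

The main difficulty is the lower bound in Theorem A, because of cancellation in the Murnaghan–Nakayama rule. Adding a part can even decrease $M$: we have $M(5,3,2)=2$ but $M(5,3,2,1)=1$. We construct large character values on suitable groups of parts and show that these values multiply when the groups lie on separated scales. An averaging argument then restores the unused parts at a bounded total cost.

## 2. Preliminaries

We regard a cycle type as a multiset whose parts are distinguishable even when they are equal. Subsets and unions are understood in this sense. We write $|S|$ for the sum of the parts of $S$ and $\ell(S)$ for their number. The *subset sums* of $\mu$ are the numbers $|S|$ with $S\subseteq\mu$, including $0$. A *half-integer* is an element of $\mathbb Z+\frac12$. Standard facts on characters and symmetric functions can be found in [JK, Ma].

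### Coordinates and hooks

Represent $\lambda$ by beads at the positions $\lambda_i-i+\frac12$ for $i\ge1$. The other half-integers are gaps. The *arms* of $\lambda$ are the positive bead positions. Its *legs* are the absolute values of the negative gap positions. Arms and legs together are the *coordinates* of $\lambda$. They are the usual Frobenius coordinates increased by $\frac12$.

There are equally many arms and legs. Their common number is the *rank* $d$, and we write $\lambda=(a_1,\dots,a_d\mid b_1,\dots,b_d)$, listing each set in any order. The coordinates sum to $|\lambda|$. Any two $d$-element sets of positive half-integers arise in this way.

Removing an $m$-hook means moving a bead from a position $y$ to a gap at $y-m$. The sign of the move is $(-1)^h$, where $h$ is the number of beads strictly between these positions. The Murnaghan–Nakayama rule says that $\chi^\lambda_\mu$ is the signed number of ways to remove successively hooks whose lengths are the parts of $\mu$, taken in any fixed order.

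In terms of coordinates, removing an $m$-hook does one of two things:

- it decreases an arm (or leg) exceeding $m$ by $m$, provided the new value is not already an arm (or leg); or
- it deletes an arm and a leg whose sum is $m$.

We say that the hook *uses* these one or two coordinates. Distinct $m$-hooks use disjoint sets of coordinates, each of sum at least $m$. So $\lambda$ has at most $|\lambda|/m$ hooks of length $m$; this is the argument used in [La]. Hence
$$M(\mu\cup(m))\le\Big\lfloor\frac{|\mu|+m}{m}\Big\rfloor M(\mu).\tag{2.1}$$

### A determinantal formula

For a multiset $S$ and a half-integer $t$, put
$$H_S(t)=\sum_{T\subseteq S,\ |T|<t}(-1)^{\ell(T)}.$$
Then $H_{S\cup(m)}(t)=H_S(t)-H_S(t-m)$. If $S\neq\emptyset$, then $H_S(t)=0$ for $t>|S|$, and
$$H_S(t)=1,\qquad H_S(|S|-t)=(-1)^{\ell(S)-1}\qquad\text{for }0<t<\min S.\tag{2.2}$$

The hook characters are the exterior powers of the standard representation, so
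$$\sum_k\chi^{(n-k,1^k)}_\mu(-q)^k=\frac{\prod_i(1-q^{\mu_i})}{1-q}=\sum_kH_\mu(k+\tfrac12)\,q^k.\tag{2.3}$$
Now take the inner product of Giambelli's formula $s_\lambda=\pm\det(s_{(a_i\mid b_j)})$ with the power sum $p_\mu$. This gives
$$\pm\chi^\lambda_\mu=\sum_{\pi\in\mathfrak S_d}\operatorname{sgn}(\pi)\sum_{\substack{\mu=S_1\sqcup\dots\sqcup S_d\\ |S_j|=a_{\pi(j)}+b_j}}\ \prod_{j=1}^dH_{S_j}(b_j).\tag{2.4}$$
The inner sum is over ordered decompositions of the set of parts.

### The excess

Read the parts of $\mu$ in increasing order $m_1\le\dots\le m_r$. *Accept* the index $i$ if $m_i$ exceeds the sum of the previously accepted parts, and *reject* it otherwise.

**Lemma 2.1.**

1. *Exactly $e(\mu)$ indices are rejected.*
2. *Deleting one part lowers the excess by $0$ or $1$. Also $e(\alpha\cup\alpha')\ge e(\alpha)+e(\alpha')$.*
3. *If no part of $\alpha$ exceeds a part of $\alpha'$, then $e(\alpha\cup\alpha')\le e(\alpha)+e(\alpha')+2$.*
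4. *If $e(\alpha)\le e$ and all parts of $\alpha$ are at least $T$, then the $i$-th smallest part of $\alpha$ is at least $T\max(1,2^{i-e-2})$.*

*Proof.* (1) The accepted indices $g_1<g_2<\cdots$ give a superincreasing subset. Let $i_1<\dots<i_k$ give any other. We show by induction that $g_j$ exists and $g_j\le i_j$. By the induction hypothesis, $i_j$ exceeds $g_1,\dots,g_{j-1}$, and
$$m_{i_j}>\sum_{l<j}m_{i_l}\ge\sum_{l<j}m_{g_l}.$$
So the $j$-th acceptance occurs no later than $i_j$.

(2) This holds because subsets of superincreasing partitions are superincreasing.

(3) We may assume that $\alpha$ and $\alpha'$ are nonempty. Take superincreasing $\nu\subseteq\alpha$ and $\nu'\subseteq\alpha'$ with as many parts as possible. Delete $\max\nu$ and $\min\nu'$. The remaining parts of $\nu$ have sum less than $\max\nu\le\min\nu'$. Hence what remains of $\nu\cup\nu'$ is superincreasing.

(4) The successive partial sums of a superincreasing subset at least double, so its $j$-th smallest part is at least $2^{j-2}T$. The $i$ smallest parts of $\alpha$ contain such a subset with at least $i-e$ parts. ∎

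## 3. The upper bound

The key point is that an arbitrarily long run of nearly superincreasing parts allows only boundedly many choices.

**Lemma 3.1.** *Let $\Delta>0$, and let $u_1,\dots,u_k\ge2\Delta$ be integers. Suppose that*
$$|\lambda|-u_1-\dots-u_{i-1}<2u_i+\Delta\qquad(1\le i\le k).$$
*Then there are at most four ways to remove successively hooks of lengths $u_1,\dots,u_k$ from $\lambda$.*

*Proof.* Before step $i$ the size is less than $3u_i$, so each step offers at most two choices. It suffices to show that, along any sequence of removals, at most two steps offer two choices. We follow individual coordinates as they decrease or disappear.

Consider the first step with two choices, say with hook length $u$. After it the size is less than $u+\Delta$. The one or two coordinates used by the hook that was not chosen are still present, and their sum is at least $u$. Call them *major*. The other coordinates have sum less than $\Delta$, and this remains true at all later steps.

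Suppose that a later step, with hook length $v$, also offers two choices. Since $v>\Delta$, each of the two hooks uses a major coordinate. Hence each uses exactly one, and that coordinate exceeds $v-\Delta$. After this step the size is less than $v+\Delta$, and the major coordinate of the unchosen hook is still present. So all the other coordinates have sum less than $2\Delta$.

Every later hook has length at least $2\Delta$, and must therefore use this one major coordinate. So no later step offers two choices. ∎

**Proposition 3.2.** *Let $e=e(\mu)$ and $|\lambda|=|\mu|$. Remove hooks from $\lambda$ whose lengths are the parts of $\mu$ in decreasing order. For each $k$, there are at most $64^e(e+1)!$ ways to perform the first $k$ steps. Under the hypothesis of Theorem A(2), there are at most $(128K)^e$.*

*Proof.* Use the greedy procedure above. Put $n_i=m_1+\dots+m_i$, and let $\Delta_i$ be the sum of the rejected parts with index less than $i$. The step removing $m_i$ offers at most $n_i/m_i$ choices. If $i$ is accepted, then
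$$n_i<2m_i+\Delta_i.\tag{3.1}$$
We divide the indices into four kinds.

*Rejected indices.* Let $i$ be the $j$-th rejected index. The accepted parts before it have sum less than twice the largest of them, hence less than $2m_i$. Thus $n_i<(j+2)m_i$, and there are at most $j+1$ choices. These indices contribute a factor of at most $(e+1)!$. Under the hypothesis of Theorem A(2) we have $n_i/m_i\le2K$, so they contribute at most $(2K)^e$.

*Accepted indices with $\Delta_i=0$.* By (3.1), each offers at most one choice.

*Accepted indices with $m_i\ge2\Delta_i>0$.* Between consecutive rejected indices, and after the last one, $\Delta_i$ is constant and $m_i$ increases. So these indices form at most $e$ intervals. By (3.1), Lemma 3.1 applies to each interval. They contribute at most $4^e$.

*Accepted indices with $\theta_i:=\Delta_i/m_i>\frac12$.* By (3.1), the number of choices is an integer less than $2+\theta_i$. It is therefore at most $4^{\theta_i}$.

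To bound $\sum\theta_i$, let $m_j$ be a rejected part, and let $\Sigma\ge m_j$ be the sum of the accepted parts before it. The accepted parts after it exceed $\Sigma,2\Sigma,4\Sigma,\dots$ in turn. Hence
$$\sum_{i\text{ accepted}}\frac{\Delta_i}{m_i}=\sum_{j\text{ rejected}}\ \sum_{\substack{i>j\\ i\text{ accepted}}}\frac{m_j}{m_i}\le2e.$$
So indices of the fourth kind contribute at most $16^e$.

Each of these bounds holds whatever choices were made earlier, and also if the process is stopped early. Multiplying them proves the proposition. ∎

The upper bounds in Theorem A now follow from the Murnaghan–Nakayama rule.

## 4. Constructing large character values

**Definition.** Let $0<u\le v$ be real numbers and $w\ge1$ an integer. A *witness of weight $w$ in $[u,v]$* is a pair $(\gamma,\beta)$ of partitions of the same size such that:

- all parts of $\gamma$ lie in $[u,v]$;
- every coordinate of $\beta$ is less than $2v$, and has distance at least $u/20$ from every subset sum of $\gamma$;
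- $\beta$ has rank at most $2w$, and $|\chi^\beta_\gamma|\ge2^w$.

The distance condition makes character values multiply.

**Lemma 4.1 (gluing).** *Let $(\gamma,\beta)$ be a witness in $[u,v]$. Let $|\lambda|=|\nu|$, and suppose that all coordinates of $\lambda$ are less than $u/20$. Let $\beta\sqcup\lambda$ be the partition whose arms and legs are those of $\beta$ together with those of $\lambda$. Then*
$$\chi^{\beta\sqcup\lambda}_{\gamma\cup\nu}=\chi^\beta_\gamma\,\chi^\lambda_\nu.$$

*Proof.* Put $R=u/20$. Suppose that $\tilde\beta$ arises from $\beta$ by removing hooks corresponding to some of the parts of $\gamma$, and let $m$ be another part of $\gamma$. We claim that the $m$-hook removals from $\tilde\beta\sqcup\lambda$ are exactly those from $\tilde\beta$, with the same signs.

Every coordinate of $\tilde\beta$ has the form $y-|S|$, where $y$ is a coordinate of $\beta$ and $S$ is a set of parts already removed. By the distance condition, it is at least $R$.

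An $m$-hook cannot use only coordinates of $\lambda$, because $m>2R$. Nor can it use a coordinate $y'$ of $\lambda$ together with a coordinate $y-|S|$ of $\tilde\beta$. If it did, $y$ would have distance $y'<R$ from the subset sum $|S|+m$. Conversely, removing an $m$-hook from $\tilde\beta$ creates no coordinate less than $R$, so $\lambda$ does not obstruct the removal.

The bead configurations of $\tilde\beta$ and $\tilde\beta\sqcup\lambda$ agree outside $(-R,R)$, and have equally many beads inside it. Both ends of each move lie outside this interval, so the signs agree. This proves the claim.

Now apply the Murnaghan–Nakayama rule, removing the parts of $\gamma$ first. ∎

We give three constructions of witnesses.

**Lemma 4.2.** *Let $Y$ be a nonempty partition with all parts at least $u\ge30$. Put $m=|Y|$ and $\gamma=Y\cup(m)$. Then there is a witness $(\gamma,\beta)$ of weight $1$ in $[u,m]$.*

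*Proof.* Choose distinct half-integers $t_1,t_2\in[u/4,3u/4]$, and put
$$\beta=(m-t_1,m-t_2\mid t_1,t_2).$$
Every subset sum of $\gamma$ is $0$, or lies in $[u,m-u]$, or is at least $m$. So the distance condition holds.

In (2.4), both blocks have sum at most $m+u/2$. Hence the block containing the adjoined part $m$ contains nothing else, and both blocks have sum $m$. This forces $\pi$ to be the identity. There are two such decompositions, and each contributes $1$ by (2.2). ∎

The next lemma places no restriction on the number of parts. The rank-two shape in its proof is a shifted version of the shapes $(p,q,1^k)$ used in [Mo1].

**Lemma 4.3.** *Let $\alpha$ have excess at least $2$, smallest part $u\ge30$ and largest part $v$. Then there is a witness $(\gamma,\beta)$ of weight $1$ in $[u,v]$ with $\gamma\subseteq\alpha$.*

*Proof.* By Lemma 4.2, we may assume that no part of $\alpha$ is the sum of a set of other parts. In particular, the parts are distinct.

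*Choice of $\gamma$.* Consider pairs $(m,Y)$ in which $m$ is a part of $\alpha$, the set $Y$ consists of smaller parts, and
$$|Y|\ge m+u/2.$$
Such pairs exist. Indeed, $\alpha$ with $u$ deleted is not superincreasing, so the parts of $\alpha$ below some part $m$ have sum at least $m+u$.

Choose a pair with $\ell(Y)$ minimal. Then $\ell(Y)\ge2$. Put
$$\gamma=Y\cup(m),\qquad x=\min Y\ge u,\qquad\varepsilon=|Y|-m,\qquad R=u/20.$$
By minimality, $u/2\le\varepsilon<x+u/2$.

At most two subset sums of $Y$ lie in $(x,2x)$. To see this, note that any such sum is a single part. Suppose there were three, $y_1<y_2<y_3$. Then $\ell(Y)>2$, so minimality gives
$$y_2>x+y_1-u/2>2x-u/2,\qquad y_3>x+y_2-u/2>3x-u\ge2x.$$
This is a contradiction.

*Choice of a shift.* For real $t$, write $s=\varepsilon-t$. The conditions $0\le s,t\le x$ define an interval of values of $t$ of length $\min(\varepsilon,2x-\varepsilon)\ge u/2$. We impose the stronger conditions
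$$R\le s,t\le x-R,\qquad\big|x+s-|T|\big|\ge R\quad\text{for all }T\subseteq Y.\tag{4.1}$$
The first condition removes length $R$ from each end of the interval. Given the first, the second only concerns subset sums in $(x,2x)$, so it removes at most two intervals of length $2R$. What remains is a union of at most three intervals of total length at least $u/2-6R=u/5\ge6$. So we may fix a half-integer $t$ satisfying (4.1).

Consider the five positive half-integers
$$t,\quad x-t,\quad m+t=|Y|-s,\quad m+s=|Y|-t,\quad b:=m-x+t=|Y|-(x+s).$$
All are less than $2v$. We check that all have distance at least $R$ from the subset sums of $\gamma$.

- For $t$ and $x-t$, this holds because no subset sum lies in $(0,x)$.
- A subset containing $m$ has sum $m$ or at least $m+x$. A subset of $Y$ has sum $|Y|$ or at most $|Y|-x$. This deals with $m+t$ and $m+s$.
- We have $b\le m-R$, which deals with subsets containing $m$. For subsets of $Y$, apply (4.1) to their complements in $Y$.

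*The case $\ell(Y)$ even.* Take $\beta=(m+t\mid m+s)$, which has size $|\gamma|$. By (2.2) and (2.4),
$$\pm\chi^\beta_\gamma=H_\gamma(m+s)=H_Y(|Y|-t)-H_Y(s)=-2.$$

*The case $\ell(Y)$ odd.* Take $\beta=(x-t,\,|Y|-t\mid b,\,t)$, which also has size $|\gamma|$. We evaluate (2.4).

For the identity permutation we need $|S_1|=m$. By our initial assumption, this forces $S_1=(m)$ and $S_2=Y$. The contribution is $H_{(m)}(b)H_Y(t)=1$.

For the transposition we need $|S_2|=x$. So $S_2=(x)$ and $S_1=Y'\cup(m)$, where $Y'=Y\setminus(x)$. Since $b<m$ and $b=|Y'|-s$, the contribution is
$$-H_{Y'}(|Y'|-s)\,H_{(x)}(t)=-(-1)^{\ell(Y)-2}=1.$$
Thus $|\chi^\beta_\gamma|=2$ in both cases. ∎

The third construction treats many parts of nearly equal size. An extremal choice prevents cancellation, whatever additive relations hold among the parts.

**Lemma 4.4.** *Let $\gamma$ have $3w$ parts, all in $[u,1.2u]$, where $w\ge 1$ and $u\ge10w$. Then there is a witness $(\gamma,\beta)$ of weight $w$ in $[u,1.2u]$.*

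*Proof.* Choose half-integers $b_1<\dots<b_w$ in $[1.65u,1.75u]$. On ordered decompositions $(S_1,\dots,S_w)$ of $\gamma$ into triples, define
$$\Phi=\sum_j(|S_j|-b_j)^2.$$
Every maximizer of $\Phi$ satisfies $|S_1|\ge\dots\ge|S_w|$. Indeed, if $i<j$ and $|S_i|<|S_j|$, then exchanging $S_i$ and $S_j$ increases $\Phi$ by $2(|S_j|-|S_i|)(b_j-b_i)$.

Fix a maximizer and put $a_j=|S_j|-b_j$. Then $a_1>\dots>a_w$. Let $\beta=(a_1,\dots,a_w\mid b_1,\dots,b_w)$. Its coordinates lie in $[1.25u,1.95u]$, and $\gamma$ has no subset sum in $(1.2u,2u)$. So the distance condition holds.

Consider a term of (2.4), given by $\pi$ and $(S'_1,\dots,S'_w)$. Each $|S'_j|=a_{\pi(j)}+b_j$ lies in $[2.9u,3.7u]$. So each $S'_j$ is a triple, and $H_{S'_j}(b_j)=1-3=-2$.

This decomposition has $\Phi=\sum_ja_{\pi(j)}^2=\sum_ja_j^2$, so it is also a maximizer. Hence the numbers $a_{\pi(j)}=|S'_j|-b_j$ decrease with $j$, and $\pi$ is the identity.

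Thus every term of (2.4) equals $(-2)^w$, and there is at least one term. ∎

Finally, we bound the loss caused by adding a part. The orthogonality relation used here also plays a role in [Ol, Theorem 7], and the count of addable hooks appears in [Te].

**Lemma 4.5 (averaging).** *Let $|\lambda|=|\nu|$, let $\lambda$ have rank at most $d$, and let $m\ge1$. There is a partition $\lambda^+$ of $|\nu|+m$, of rank at most $d+1$, such that*
$$|\chi^{\lambda^+}_{\nu\cup(m)}|\ge\frac{|\chi^\lambda_\nu|}{1+2d/m}.$$

*Proof.* Let $k\ge1$ be the multiplicity of $m$ in $\nu\cup(m)$. The adjoint of multiplication by $p_m$ is $m\,\partial/\partial p_m$. Therefore
$$mk\,\chi^\lambda_\nu=\langle p_ms_\lambda,\,p_mp_\nu\rangle=\sum_{\lambda^+}\pm\chi^{\lambda^+}_{\nu\cup(m)},$$
where $\lambda^+$ runs over the partitions obtained by moving a bead of $\lambda$ from some $y$ to a gap at $y+m$.

At most $d$ such moves have $y>0$, at most $d$ have $y+m<0$, and at most $m$ have $y<0<y+m$. So the sum has at most $m+2d$ terms. Each move raises the rank by at most one. Take a term of largest absolute value. ∎

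## 5. The lower bound

Let $e=e(\mu)$ be larger than a suitable absolute constant. Let $\sigma_0$ consist of the parts of $\mu$ less than $e^2$, and let $\sigma$ consist of those less than $e^4$. Put $L=\ell(\sigma)$. By Lemma 2.1(4),
$$L\le e+2+4\log_2e\le2e.$$
Hence $|\sigma_0|\le2e^3<e^4/20$ and $|\sigma|\le2e^5$.

**Step 1: restoring unused parts.** We claim that there is an absolute constant $c_1>0$ such that
$$M(\mu)\ge c_1|\chi^\lambda_\nu|\tag{5.1}$$
whenever $\sigma_0\subseteq\nu\subseteq\mu$ and $\lambda$ is a partition of $|\nu|$ of rank at most $3e$.

Let $y_1\le y_2\le\cdots$ be the parts of $\mu\setminus\nu$. By Lemma 2.1(4), $y_i\ge e^2\max(1,2^{i-e-2})$. Add these parts one at a time using Lemma 4.5. The logarithm of the total factor lost is at most
$$\sum_i\frac{2(3e+i)}{y_i}\le\frac2{e^2}\Big(\sum_{i=1}^{e+2}(3e+i)+\sum_{j\ge1}\frac{4e+2+j}{2^j}\Big)=O(1).$$
This proves (5.1).

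**Step 2: small parts.** Evaluate $p_\sigma=\sum_\lambda\chi^\lambda_\sigma s_\lambda$ in two variables, both equal to $1$. This gives
$$2^L=\sum_{\ell(\lambda)\le2}(\lambda_1-\lambda_2+1)\chi^\lambda_\sigma.$$
So some $\lambda$ of rank at most $2$ has $\chi^\lambda_\sigma\ge2^L/(|\sigma|+1)^2$. By (5.1),
$$M(\mu)\ge c_1\,2^L/(2e^5+1)^2.\tag{5.2}$$

**Step 3: chains of witnesses.** Suppose that we have witnesses $(\gamma_i,\beta_i)$ in intervals $[u_i,v_i]$, of total weight $W\le e$, with
$$\gamma_i\subseteq\mu,\qquad u_1\ge e^4,\qquad u_{i+1}\ge40v_i.$$
The $\gamma_i$ are then disjoint from one another and from $\sigma_0$.

Start with the trivial character on the class $\sigma_0$. Its coordinates are less than $u_1/20$. Glue on the witnesses in increasing order using Lemma 4.1. This is allowed because, after the $i$-th gluing, all coordinates are less than $2v_i\le u_{i+1}/20$. The resulting partition has rank at most $2W+1\le3e$. So (5.1) gives
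$$M(\mu)\ge c_12^W.\tag{5.3}$$

**Step 4: clusters.** For $j\ge0$, call $[1.2^je^4,\,1.2^{j+1}e^4)$ the $j$-th *bin*. Suppose it contains $k_j$ parts of $\mu$. Put $w_j=\lfloor k_j/3\rfloor$ and $D=\sum_jw_j$. Three parts in one bin are never superincreasing, so $D\le e$.

Lemma 4.4 gives a witness of weight $w_j$ in the closure of each bin with $w_j\ge1$. Some residue class of $j$ modulo $22$ carries total weight at least $D/22$. Since $1.2^{21}>40$, Step 3 applies to the witnesses in this class. Thus
$$M(\mu)\ge c_12^{D/22}.\tag{5.4}$$

**Step 5: the remaining parts.** Form $\mu'$ from $\mu$ by deleting $\sigma$ and deleting $3w_j$ parts from the $j$-th bin for each $j$. Then $\mu'$ has at most two parts in each bin, and $e(\mu')\ge e-L-3D$.

List the parts of $\mu'$ in increasing order. While the remaining list has excess at least $2$, do the following:

- cut off its shortest initial segment of excess $2$;
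- discard the next $43$ parts, or all remaining parts if there are fewer.

Let $k$ be the number of segments obtained. By Lemma 2.1(2), $k\le e$. By Lemma 2.1(2) and (3), each round lowers the excess of the list by at most $2+2+43=47$. Therefore $e(\mu')\le47k+1$.

Take the largest part of one segment, the $43$ discarded parts after it, and the smallest part of the next segment. These $45$ parts occupy at least $23$ bins. So the last is more than $1.2^{21}>40$ times the first. Applying Lemma 4.3 to each segment and then Step 3, we obtain
$$M(\mu)\ge c_12^k.\tag{5.5}$$

**Conclusion.** We have
$$e\le L+3D+47k+1\le114\max(L,\,D/22,\,k)+1.$$
By (5.2), (5.4) and (5.5),
$$\log_2M(\mu)\ge e/114-O(\log e).$$
Hence there is an absolute constant $e_0\ge 3$ such that $M(\mu)\ge2^{e/120}$ whenever $e\ge e_0$.

If $3\le e<e_0$, then $\mu$ is not in Morotti's list, so $M(\mu)\ge2$. This is the only use of her theorem in the proof. If $e\le2$, the trivial character gives $M(\mu)\ge1$. So Theorem A holds with $c=\min(1/120,1/e_0)$. ∎

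## 6. Proof of Theorem B

Hardness results for a single prescribed value $\chi^\lambda_\mu$ are known [PP, IPP]. In particular, Pak and Panova [PP] use a reduction from the knapsack problem. Here we must control all irreducible characters at once.

### Membership in coNP

Compute $e=e(\mu)$ greedily. If $e>2+c^{-1}\log_2B$, then $M(\mu)>B$ by Theorem A.

Otherwise, a certificate for $M(\mu)>B$ is the list of coordinates of some $\lambda$ with $|\chi^\lambda_\mu|>B$. Removing a hook lowers the rank by at most one, so such a $\lambda$ has rank at most $\ell(\mu)$. The certificate therefore has polynomial size.

By Proposition 3.2, the Murnaghan–Nakayama recursion has a bounded number of nodes at each depth. The moves and their signs can be computed from the coordinates in polynomial time. So the certificate can be verified in polynomial time.

### Encoding Subset Sum

The NP-complete problem Subset Sum [GJ] asks whether a positive integer $z$ is a subset sum of given positive integers $z_1,\dots,z_k$. Put $z_0=0$ and $Q=2+z+\sum_jz_j$. Define
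$$A=\{8^jQ,\ 2\cdot8^jQ+z_j:0\le j\le k\}\cup\{8^{k+1}Q\},\qquad m=z+Q\sum_{j=0}^{k+1}8^j.$$
The elements of $\{1\}\cup A$ below $8^jQ$ have sum
$$1+\tfrac37(8^j-1)Q+\sum_{i<j}z_i<8^jQ.$$
It follows that $\{1\}\cup A$ is superincreasing and that $1+|A|<2m$.

Since $A$ has distinct subset sums, the polynomial $\prod_{a\in A}(1-q^a)$ has coefficients in $\{0,\pm1\}$. So the coefficients of
$$F(q)=(1-q^m)\prod_{a\in A}(1-q^a)$$
have absolute value at most $2$.

**Claim.** *$F$ has a coefficient $\pm2$ if and only if the Subset Sum instance is solvable.*

*Proof.* A coefficient $\pm2$ occurs exactly when there are $S,T\subseteq A$ with $|S|-|T|=m$ and $\ell(S)+\ell(T)$ odd. Equivalently, $m$ is a combination of the elements of $A$ with coefficients in $\{0,\pm1\}$, an odd number of which are nonzero.

Let $\xi_j$ and $\eta_j$ be the coefficients of $8^jQ$ and $2\cdot8^jQ+z_j$, with $\eta_{k+1}=0$. The combination equals $m$ exactly when
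$$Q\sum_{j=0}^{k+1}8^j(\xi_j+2\eta_j-1)=z-\sum_{j=0}^k\eta_jz_j.$$
The right side has absolute value less than $Q$, so both sides must vanish. Since $|\xi_j+2\eta_j-1|\le4<8$, the left side vanishes only if each of its terms does.

So the equation holds exactly when every $(\xi_j,\eta_j)$ is $(1,0)$ or $(-1,1)$, and $\sum_j\eta_jz_j=z$. Since $z_0=0$, either choice is allowed at $j=0$. These two choices give opposite parities for the number of nonzero coefficients. ∎

### The reduction

Let $\nu$ have parts $2$, $2m$, and $2a$ for $a\in A$. Put $N=|\nu|$ and $\mu=\nu\cup(N)$. Then $\mu$ is not superincreasing, but it becomes so when $2m$ is deleted. Thus $e(\mu)=1$. Since $|\nu|<6m$, inequality (2.1) gives $M(\nu)\le2$.

Let $\lambda$ be a partition of $2N$. If it has at most one $N$-hook, then $|\chi^\lambda_\mu|\le M(\nu)\le2$.

Otherwise its two $N$-hooks use disjoint sets of coordinates, each of sum exactly $N$. So
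$$\lambda=(N-b_1,N-b_2\mid b_1,b_2),\qquad0<b_2<b_1<N,$$
and every such pair of half-integers $b_1,b_2$ occurs. We evaluate (2.4).

The identity permutation contributes $H_\nu(b_1)+H_\nu(b_2)$. For the transposition we have $|S_2|<N$, so $S_1=S\cup(N)$ with $|S|=b_1-b_2$. Then $H_{S_1}(b_1)=H_S(b_1)=0$, because $0<|S|<b_1<N$. Hence
$$|\chi^\lambda_\mu|=|H_\nu(b_1)+H_\nu(b_2)|.$$

By (2.3),
$$\sum_iH_\nu(i+\tfrac12)q^i=(1+q)F(q^2).$$
So the values of $H_\nu$ are the coefficients of $F$, each repeated twice. By the Claim, $M(\mu)=4$ if the instance is solvable, and $M(\mu)\le2$ otherwise. The construction takes polynomial time, so this proves hardness for $B=2$ and $B=3$.

For larger $B$, note that every nonempty partition $\rho$ satisfies
$$M(\rho\cup(P,P))=2M(\rho),\qquad P=30|\rho|.$$
The inequality $\le$ follows from two applications of (2.1). The inequality $\ge$ follows from Lemma 4.2, with $Y=(P)$ and $u=P$, together with Lemma 4.1.

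If $2^j\le B<2^{j+1}$, apply this operation to $\mu$ a total of $j-1$ times. The result has $M=2^{j+1}>B$ if the instance is solvable, and $M\le2^j\le B$ otherwise. ∎

## 7. Proof of Corollary C

**(1)** Let $k_j$ be the number of parts of $\mu$ in $[2^j,2^{j+1})$. Three parts in one such interval are not superincreasing, so
$$e(\mu)\ge\#\{j:k_j\ge3\}.\tag{7.1}$$
Use the notation of Section 3. A part $m_i\in[2^j,2^{j+1})$ has $n_i/m_i\le\sum_{l\le j}2^{l+1-j}k_l$. By (2.1), the inequality $\log x\le x$, and Cauchy–Schwarz,
$$\log M(\mu)\le\sum_{l\le j}2^{l+1-j}k_jk_l\le4\sum_jk_j^2.\tag{7.2}$$

We use the following theorem of Arratia and Tavaré [AT]. If $b=o(n)$, then the numbers of cycles of lengths $1,\dots,b$ in a random permutation are within total variation distance $o(1)$ of independent Poisson variables with means $1,\frac12,\dots,\frac1b$.

Put $J=\lfloor\log_2(n/\log n)\rfloor$. We may then treat $k_0,\dots,k_{J-1}$ as independent Poisson variables with means in $[\frac12,1]$. By Chebyshev's inequality, there are constants $c_2,C_2>0$ such that, with probability tending to $1$,
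$$\#\{j<J:k_j\ge3\}\ge c_2\log n,\qquad\sum_{j<J}k_j^2\le C_2\log n.$$
The expectation of $\sum_{j\ge J}k_j$ is $\sum_{i=2^J}^n1/i=O(\log\log n)$. By Markov's inequality, $\sum_{j\ge J}k_j^2\le\log n$ with probability tending to $1$. The result follows from (7.1), (7.2) and Theorem A.

**(2)** Let $f(n)$ be the number of superincreasing partitions of $n$. As noted in [Ol], $f(0)=1$ and $f(n)=\sum_{0\le i<n/2}f(i)$ for $n\ge1$. So $f$ is nondecreasing, and for each fixed $0<\theta<\frac12$,
$$\big((\tfrac12-\theta)n-1\big)f(\lfloor\theta n\rfloor)\le f(n)\le nf(\lfloor n/2\rfloor).$$
Iterating these inequalities and letting $\theta\to\frac12$ gives $\log f(n)\sim(\log n)^2/(2\log2)$.

By Theorem A, a partition with $M(\mu)\le B$ consists of a superincreasing partition and at most $2+c^{-1}\log_2B$ further parts. So the number of such partitions of $n$ lies between $f(n)$ and $(n+1)^{2+c^{-1}\log_2B}f(n)$. When $B\le n^{o(1)}$, the extra factor is $\exp(o((\log n)^2))$. ∎
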